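\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmstar}{Theorem}
\numberwithin{equation}{section}

\def\trans{\mathsf{T}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Si}{Sign}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ju}{jump}

\begin{document}

\title[Signature Jumps and Eigenvalue Crossings]{Signature Jumps and Eigenvalue Crossings for Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Gilmer and Livingston that bounds the jumps of the signature function of a link in terms of the roots of its first nonzero Alexander polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

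The signature function of a knot changes value only at roots of the Alexander polynomial, and the multiplicity of a root limits the size of the change. This classical fact goes back to Milnor~\cite{milnor} and Matumoto~\cite{matumoto}. Gilmer and Livingston~\cite{GL} found its extension to arbitrary links. The following special case shows the most delicate feature of their result.

\begin{thmstar}
If a link $L$ has nonzero Alexander polynomial $\Delta_L$, then the signature $\sigma_L(-1)$ differs from the nearby values of the signature function by at most half the multiplicity of $-1$ as a root of $\Delta_L$.
\end{thmstar}

The usual estimate of a jump by a nullity does not give the factor of one half. The proof in~\cite{GL} diagonalizes Hermitian matrices over local rings. This is impossible in general at $-1$, so that point requires a change of variable and a further analysis of the diagonal entries. The possibility that $\Delta_L=0$ must also be allowed for.

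We replace the diagonalization by a count. Split off the kernel of the Hermitian matrix that defines the signature, and lower all the remaining eigenvalues by a small $\eps>0$. An eigenvalue that used to rise from zero, on either side of a root, now produces a new root of the determinant on that side. The number of new roots is limited by the multiplicity of the old one. At $-1$ the two sides are mirror images, so each can account for at most half.

\section{Statements of results}\label{sec.results}

We use the notation of~\cite{GL}. Fix an oriented link $L\subset S^3$ with $\mu_L$ components and a connected Seifert surface for $L$ of genus $g$. Its Seifert matrix $V$ has size $n=2g+\mu_L-1$. The Alexander polynomial $\Delta_i(L)\in\zz[t,t^{-1}]$ is the greatest common divisor of the $(n+1-i)$--minors of $tV-V^\trans$, an empty determinant being $1$, and $\Delta_L=\Delta_1(L)$. The first nonzero one of these polynomials is denoted $A_L$, and its index is denoted $h_L$. Thus, if $tV-V^\trans$ has rank $r$ over $\rr(t)$, then $A_L$ is the greatest common divisor of the $r$--minors and $h_L=n+1-r$.

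The Levine--Tristram signature~\cite{levine,tristram} at $\omega\in S^1$ is $\sigma_L(\omega)=\Si W(\omega)$, where
$$W(t)=(1-t)V+(1-t^{-1})V^\trans=(t^{-1}-1)(tV-V^\trans).$$
Its one-sided jumps and its total jump are
$$\ju^\pm(\omega)=\pm\Big(\lim_{\theta\to0^\pm}\sigma_L(\omega e^{i\theta})-\sigma_L(\omega)\Big),\qquad \ju(\omega)=\ju^+(\omega)+\ju^-(\omega).$$
We write $\mult_\omega(f)$ for the order of vanishing of $f$ at $\omega$. Our object is to prove the following, which is \cite[Theorem 2.1]{GL}.

\begin{thm}[Gilmer--Livingston]\label{main}
For every link $L$, the function $\sigma_L$ is a step function on $S^1$, continuous away from the roots of $(t-1)A_L(t)$. Its jumps satisfy:
\begin{enumerate}
\item $|\ju^\pm(\omega)|\le\mult_\omega(A_L)$ for $\omega\notin\{1,-1\}$;
\item $|\ju^\pm(-1)|\le\frac12\mult_{-1}(A_L)$, and $\mult_{-1}(A_L)$ is even;
\item $|\ju^\pm(1)|\le\mu_L-1$.
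\end{enumerate}
\end{thm}

Two further results come from the same count. The first is \cite[Theorem 2.3]{GL} without the hypothesis $\Delta_L\ne0$. The second combines \cite[Theorem 2.4 and Proposition 2.5]{GL}.

\begin{thm}\label{bound}
For every link $L$, we have $|\ju^\pm(1)|\le\mult_1(A_L)$ and
$$|\sigma_L(-1)|+\tfrac12\mult_{-1}(A_L)\le\sum_{\omega\in S^1}\mult_\omega(A_L).$$
\end{thm}

\begin{thm}\label{cong}
Let $\omega\notin\{1,-1\}$. Then $\ju(\omega)\equiv2\mult_\omega(A_L)\pmod 4$, and at a simple root of $A_L$ the two one-sided jumps are both $1$ or both $-1$. Moreover, $\mult_1(A_L)\equiv\mu_L+h_L\pmod 2$.
\end{thm}

The count is made in \S\ref{sec.count}, and Theorem~\ref{main} is deduced in \S\ref{sec.main}. These two sections use only linear algebra, the continuity of eigenvalues, and Rouch\'e's theorem. Theorems~\ref{bound} and~\ref{cong} follow in \S\ref{sec.bound} and \S\ref{sec.cong}, and \S\ref{sec.ex} gives examples at $-1$.

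Apart from~\cite{GL}, the closest earlier work is the appendix by Feller and Liechti to~\cite{liechti}. For $\Delta_L\ne0$, they bound jumps by nullities and nullities by multiplicities. The second of these estimates is a step in our Lemma~\ref{count}, where it is applied to a perturbed matrix. The argument for part (3) in \S\ref{subsec.one} is the standard one, found in both papers. Cimasoni, Markiewicz and Politarczyk~\cite{CMP} sharpened part (3) to $|\ju^\pm(1)|\le\mu_L-h_L$. Combined with \cite[Remark 5.2]{GL}, their bound gives another route to Theorem~\ref{bound}.

The tools in Lemma~\ref{count} are familiar in other settings. Adding a small multiple of the identity is a standard device in the study of spectral flow~\cite{RS}. Nakatsukasa and Noferini~\cite{NN} count real eigenvalues of Hermitian pencils by applying the intermediate value theorem to eigenvalue curves. The lemma could also be extracted from Rellich's theorem on analytic eigenvalue branches, which underlies the theory of sign characteristics~\cite{MNTX}, so we do not claim it as a new fact about matrices. Our contribution is its direct proof, which needs no analytic branches or normal forms, and its use to obtain parts (1) and (2) together.

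\section{Counting eigenvalue crossings of Hermitian matrices over $\rr[t,t^{-1}]$}\label{sec.count}

For a matrix $G$ over $\Lambda=\rr[t,t^{-1}]$, put $G^*(t)=G(t^{-1})^\trans$. At a point $\zeta\in S^1$, the matrix $G^*(\zeta)$ is the conjugate transpose of $G(\zeta)$. We call $G$ Hermitian if $G^*=G$.

Let $G$ be a Hermitian $r\times r$ matrix with $\det G\ne0$. For $\zeta\in S^1$, list the eigenvalues of $G(\zeta)$ in order:
$$\lambda_1(\zeta)\le\dots\le\lambda_r(\zeta).$$
The $\lambda_j$ are continuous functions on $S^1$ with product $\det G$. Hence $\Si G$ is a step function, locally constant away from the finitely many roots of $\det G$.

Fix $\omega\in S^1$ and set $m=\mult_\omega(\det G)$. Among the $\lambda_j$ that vanish at $\omega$, let $p^+$ be the number that are positive just after $\omega$ in the counterclockwise direction, and let $q^+$ be the number that are negative there. Define $p^-$ and $q^-$ in the same way just before $\omega$. The other $\lambda_j$ keep their signs near $\omega$, so the one-sided jumps of $\Si G$ satisfy
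\begin{equation}\label{eq.jump}
\ju^\pm(\omega)=\pm(p^\pm-q^\pm),\qquad |\ju^\pm(\omega)|\le\max(p^\pm,q^\pm).
\end{equation}

\begin{lem}\label{count}
We have $p^++p^-\le m$ and $q^++q^-\le m$. If $\omega\in\{1,-1\}$, then $m$ is even and $p^\pm,q^\pm\le m/2$.
\end{lem}

\begin{proof}
Take a closed disk $D$ centered at $\omega$, of radius less than $1$, on which $\det G$ has no root except possibly $\omega$. Choose $\eps>0$ smaller than every $|\lambda_j|$ at the two ends of the arc $D\cap S^1$. By Rouch\'e's theorem, if $\eps$ is small enough, then $\det(G(t)-\eps I)$ has exactly $m$ roots in $D$, counted with multiplicity.

An eigenvalue counted by $p^+$ is $0$ at $\omega$ and exceeds $\eps$ at the forward end of the arc, so it equals $\eps$ somewhere strictly between. The same holds for $p^-$ on the other half of the arc. This gives $p^++p^-$ distinct pairs $(j,\zeta)$ with $\zeta\in D\cap S^1$ and $\lambda_j(\zeta)=\eps$.

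If $k$ of these pairs share the same $\zeta$, then $G(\zeta)-\eps I$ has nullity at least $k$. After invertible constant column operations, $k$ columns of $G(t)-\eps I$ are divisible by $t-\zeta$, so $\zeta$ is a root of $\det(G(t)-\eps I)$ of multiplicity at least $k$. Summing over $\zeta$ gives $p^++p^-\le m$. Replacing $G$ by $-G$ gives $q^++q^-\le m$.

If $\omega\in\{1,-1\}$, then $G(\omega e^{-i\theta})$ is the transpose of $G(\omega e^{i\theta})$, so the two have the same eigenvalues. Hence $p^+=p^-$ and $q^+=q^-$, and each is at most $m/2$. Also $\det G(\omega e^{i\theta})$ is an even function of $\theta$, so its order of vanishing $m$ at $\theta=0$ is even.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec.main}

Since $\Lambda$ is a principal ideal domain, the image of $W\colon\Lambda^n\to\Lambda^n$ is free of rank $r$, and so the kernel is a free direct summand of rank $n-r$. Choose $P\in GL_n(\Lambda)$ whose last $n-r$ columns lie in the kernel. Then $P^*WP$ is Hermitian and its last $n-r$ columns vanish. Therefore
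$$P^*WP=\begin{pmatrix}G&0\\0&0\end{pmatrix}$$
for a Hermitian $r\times r$ matrix $G$. Multiplication by invertible matrices preserves the greatest common divisor of the $r$--minors, and $P(\omega)$ is invertible for every $\omega\in S^1$. It follows that
\begin{equation}\label{eq.G}
\det G\doteq(t-1)^rA_L(t),\qquad \sigma_L(\omega)=\Si G(\omega)\quad\text{for all }\omega\in S^1,
\end{equation}
where $\doteq$ is equality up to a unit of $\Lambda$. (By Gauss's lemma, a greatest common divisor in $\zz[t,t^{-1}]$ is also one in $\Lambda$.) We apply \S\ref{sec.count} to this $G$.

\subsection{Step function}
By \eqref{eq.G}, $\sigma_L$ is locally constant away from the finitely many roots of $(t-1)A_L(t)$.

\subsection{Jumps away from $\pm1$}
Here $m=\mult_\omega(A_L)$. Lemma~\ref{count} gives $p^\pm,q^\pm\le m$, so $|\ju^\pm(\omega)|\le m$ by \eqref{eq.jump}.

\subsection{Jump at $-1$}
Here $m=\mult_{-1}(A_L)$. Lemma~\ref{count} shows that $m$ is even and that $p^\pm,q^\pm\le m/2$, so $|\ju^\pm(-1)|\le m/2$ by \eqref{eq.jump}.

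\subsection{Jump at $1$}\label{subsec.one}
As $\theta\to0$, the matrix $W(e^{i\theta})/\theta$ tends to $-i(V-V^\trans)$. Now $V-V^\trans$ is the intersection form of the Seifert surface, a real skew-symmetric matrix of rank $2g$. The limit therefore has $g$ positive and $g$ negative eigenvalues. For small $\theta\ne0$, it follows that $W(e^{i\theta})$ has at least $g$ eigenvalues of each sign, so $|\sigma_L(e^{i\theta})|\le n-2g=\mu_L-1$. Since $\sigma_L(1)=0$, this proves part (3) and completes the proof. \qed

\section{Proof of Theorem~\ref{bound}}\label{sec.bound}

Keep the matrix $G$ of \S\ref{sec.main} and take $\omega=1$. Then $m=r+\mult_1(A_L)$. Since $G(1)=0$, we also have $p^\pm+q^\pm=r$. By Lemma~\ref{count},
$$|\ju^\pm(1)|=2\max(p^\pm,q^\pm)-r\le m-r=\mult_1(A_L).$$
Following the upper half circle from $1$ to $-1$ gives
$$\sigma_L(-1)=\ju^+(1)+\sum_{\operatorname{Im}\omega>0}\ju(\omega)+\ju^-(-1).$$
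The first term has absolute value at most $\mult_1(A_L)$, and the last at most $\frac12\mult_{-1}(A_L)$. Each middle term has absolute value at most $2\mult_\omega(A_L)=\mult_\omega(A_L)+\mult_{\bar\omega}(A_L)$. Adding these bounds gives the result. \qed

\section{Proof of Theorem~\ref{cong}}\label{sec.cong}

Let $\omega\notin\{1,-1\}$, so that $m=\mult_\omega(A_L)$. Both $p^++q^+$ and $p^-+q^-$ equal the nullity of $G(\omega)$, so \eqref{eq.jump} gives $\ju(\omega)=2(q^--q^+)$. The real function $\det G=\prod_j\lambda_j$ on $S^1$ changes sign at $\omega$ exactly when $q^--q^+$ is odd, and also exactly when $m$ is odd. Hence $\ju(\omega)\equiv2m\pmod4$. If $m=1$, the one-sided jumps lie in $\{-1,0,1\}$ and their sum is $2$ modulo $4$, so they are equal and nonzero.

Finally, Lemma~\ref{count} at $\omega=1$ shows that $r+\mult_1(A_L)$ is even, and $r=2g+\mu_L-h_L$. \qed

\section{Some examples}\label{sec.ex}

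\subsection{Two matrices with a double root at $-1$}
Each of the Hermitian matrices
$$G_1=\big(\,2+t+t^{-1}\,\big),\qquad G_2=\begin{pmatrix}0&1+t\\1+t^{-1}&0\end{pmatrix}$$
has $m=2$ at $\omega=-1$. The eigenvalue of $G_1$ is $|1+\zeta|^2$, so $p^\pm=1$ and $q^\pm=0$, and the one-sided jumps attain the bound $m/2$.

The matrix $G_2$, which also appears in \cite[\S2]{BN}, has eigenvalues $\pm|1+\zeta|$, so $p^\pm=q^\pm=1$. Its larger eigenvalue is positive on both sides of $-1$ but vanishes only to first order. Thus the factor of one half cannot be obtained by assigning a double zero to each such eigenvalue. After the shift by $\eps$, however, that eigenvalue still crosses zero twice.

\subsection{A $3$--component link with no jump at $-1$}
In \cite[\S9.3]{GL}, a link with Seifert matrix
$$V=\begin{pmatrix}1&-1&1&1\\0&0&0&-1\\1&0&0&2\\1&-1&2&0\end{pmatrix}$$
is used to show that diagonalization fails at $-1$. Here $\Delta_L\doteq(t-1)^2(t+1)^2$, so we may take $G=W$, and $m=2$ at $-1$. The matrix $W(-1)=2(V+V^\trans)$ has nullity $2$, so the estimate by the nullity would allow one-sided jumps of size $2$. Lemma~\ref{count} gives $p^\pm,q^\pm\le1$. Since $p^\pm+q^\pm=2$, all four numbers equal $1$, and $\sigma_L$ is continuous at $-1$.

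\end{document}
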